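\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gi}{\Gamma_{\mathrm{in}}}
\newcommand{\Go}{\Gamma_{\mathrm{out}}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title[Semilinear wave equation with disjoint data]{An Inverse Problem for a Semilinear Wave Equation with Disjoint Boundary Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a semilinear wave equation on an unknown compact Riemannian manifold, with Dirichlet sources on one open part of the boundary and Neumann receivers on another. For linear equations such data do not determine the medium in general. We prove that they determine the manifold, the metric, the potential and the Taylor series of the nonlinearity, provided that this series has no quadratic term and some higher term is not identically zero. The two boundary sets are arbitrary, no geometric or spectral condition is imposed, and the nonlinearity may be supported in an arbitrarily small unknown region.
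\end{abstract}

\section{Introduction}

This paper concerns an inverse problem for the semilinear wave equation
\begin{equation}\label{eq:main}
\left\{\begin{aligned}
\p_t^2u-\Delta_g u+a(x,u)&=0&&\text{in }(0,T)\times M,\\
u&=f&&\text{on }(0,T)\times\p M,\\
u=\p_tu&=0&&\text{on }\{0\}\times M,
\end{aligned}\right.
\end{equation}
where $(M,g)$ is a smooth, compact, connected Riemannian manifold of dimension $n\ge2$ with nonempty boundary. The source $f$ is supported over an open set $\Gi\subset\p M$, and the normal derivative of $u$ is recorded on an open set $\Go\subset\p M$. These sets may be small and far apart. We ask whether such transmission measurements determine $(M,g)$ and $a$.

For the linear equation, $a(x,z)=V(x)z$, with $\Gi=\Go$, uniqueness follows from the boundary control method of Belishev and Kurylev \cite{BK} and Tataru's unique continuation theorem \cite{Ta}; see \cite{KKL}. Disjoint sets are much harder. Lassas and Oksanen proved uniqueness of the metric when the closures of the two sets meet \cite{LO10}, and for separated sets under a lower bound of Hassell--Tao type on the boundary traces of eigenfunctions \cite{LO14}. Lower order terms were recovered in \cite{KKLO} under controllability and convexity assumptions.

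Some such condition is needed in the linear case. On a product $[0,1]\times N$, with sources at one end and receivers at the other, the potentials $V(x_1)$ and $V(1-x_1)$ give the same data, by separation of variables and the constancy of the Wronskian. Cylinders are also the source of the elliptic counterexamples in \cite{DKN}, although the elliptic problem with data on a single patch is now known to have a positive answer \cite{OAI}. Recently Ylinen \cite{Y} found a sharp spectral threshold between uniqueness and nonuniqueness in the linear disjoint data problem.

Since the work of Kurylev, Lassas and Uhlmann \cite{KLU}, it has been known that a nonlinearity can make an inverse problem easier. The closest result to ours is that of Feizmohammadi, Lassas and Oksanen \cite{FLO}. They use disjoint interior sources and receivers in a spacetime without boundary, and recover the conformal class of the metric in a causal diamond. Measurements at a single point are treated in \cite{Tz,NOT}, and data on the whole of a null-convex boundary in \cite{HUZ}. These methods locate a point by making waves collide there. They therefore need the nonlinear coefficient to be nonzero at the points to be recovered, and they need geodesics joining those points to the sources and receivers. To our knowledge, two questions have remained open. Does a nonlinearity restore uniqueness for arbitrary $\Gi$, $\Go$ and arbitrary geometry? Does it give access to the part of the manifold where it vanishes?

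We answer both questions affirmatively for real-valued $a\in C^\infty(M\times\R)$ satisfying
\begin{equation}\label{eq:a}
a(x,0)=0,\qquad \p_z^2a(x,0)=0\qquad\text{for all }x\in M.
\end{equation}
The model case is $a(x,z)=V(x)z+q(x)z^3$. By Theorem~\ref{thm:wp} below, for each $T>0$ the problem \eqref{eq:main} is well posed for small $f\in C_c^\infty((0,\infty)\times\Gi)$. For such $f$ we define the restricted Dirichlet-to-Neumann (DN) map
\[
\Lambda^T_{g,a}f=\p_\nu u|_{(0,T)\times\Go},
\]
where $\nu$ is the outward unit normal. When two manifolds are compared, $\Gi$ and $\Go$ are identified by diffeomorphisms with open subsets of both boundaries. The metrics are not assumed to agree on these sets.

\begin{theorem}\label{thm:main}
Let $(M_j,g_j)$, $j=1,2$, be manifolds as above, and let $\Gi$, $\Go$ be arbitrary nonempty open subsets of their boundaries. Let $a_j$ satisfy \eqref{eq:a}, and assume that $\p_z^ka_1(\cdot,0)\not\equiv0$ for some $k\ge3$. Suppose that for every $T>0$,
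\begin{equation}\label{eq:data}
\Lambda^T_{g_1,a_1}f=\Lambda^T_{g_2,a_2}f\quad\text{for all sufficiently small }f\in C_c^\infty((0,\infty)\times\Gi).
\end{equation}
Then there is an isometry $\Phi:(M_1,g_1)\to(M_2,g_2)$, equal to the identity on $\Gi\cup\Go$, such that
\begin{equation}\label{eq:taylor}
\p_z^ka_1(x,0)=\p_z^ka_2(\Phi(x),0)\qquad\text{for all }x\in M_1,\ k\ge1.
\end{equation}
In particular, if both $a_j$ are analytic in $z$, then $a_1(x,z)=a_2(\Phi(x),z)$.
\end{theorem}

In the model case this is a dichotomy. If $q\equiv0$, uniqueness can fail, as the product example shows. If $q\not\equiv0$, it holds, whatever the sign and support of $q$, and regardless of trapped or gliding rays. The theorem does not cover nonlinearities with a quadratic term. Unlike \cite{FLO,NOT,HUZ}, it needs coefficients independent of time and measurements for all $T$.

The proof follows the scheme that Lai and Zhou \cite{LZ} used for the fractional magnetic Schr\"odinger equation. A higher order linearization gives an integral identity for products of linear solutions. The spare factors are filled with a solution that is positive by the strong maximum principle, and the other factors are controlled by Runge approximation. To use this elliptic scheme here, we evaluate the linearizations on exponential sources, as one does for transfer functions of Volterra series \cite{Ru}.

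The new step compares two unknown manifolds through these identities. As in \cite{LO10,LO14}, the linear data determine the eigenvalues, and they determine the boundary traces of the eigenfunctions up to an unknown linear map $\cT$ on each eigenspace. We take residues of the nonlinear identity in one source frequency and in the receiver frequency. The source factor transforms by $\cT$ and the receiver factor by $(\cT^*)^{-1}$, yet the integral is symmetric in the two. This resembles the permutation symmetry of lossless susceptibilities in nonlinear optics \cite{ABDP}. It implies that eigenfunctions belonging to different eigenvalues of $\cT^*\cT$ cannot interact through the nonlinearity. We show that no such splitting of the eigenfunctions is possible, so $\cT^*\cT$ is a scalar. The problem then reduces to the one with $\Gi=\Go$.

Section~\ref{sec:forward} contains the linear theory, the result on products of solutions, and well-posedness. In Section~\ref{sec:inverse} we linearize the DN map and prove Theorem~\ref{thm:main}.

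\section{The forward problem}\label{sec:forward}

\subsection{Notations}
We write
\[
V=\p_za(\cdot,0),\qquad q_k=\p_z^ka(\cdot,0),\qquad P=-\Delta_g+V,\qquad \Box=\p_t^2+P.
\]
Functions of $P$ refer to its Dirichlet realization in $L^2(M)$, with the convention $\sqrt\mu=i\sqrt{|\mu|}$ for $\mu<0$. For $\mu\in\R$, let $E^\mu$ be the real Dirichlet eigenspace, which is $\{0\}$ if $\mu$ is not an eigenvalue.

Fix $\lambda_*>0$ with $\lambda_*^2>\sup|V|$. When two equations are compared, we use the same $\lambda_*$ for both. We call $\lambda\in\C$ \emph{regular} if $-\lambda^2$ is not an eigenvalue. This holds whenever $|\operatorname{Re}\lambda|\ge\lambda_*$. For regular $\lambda$ and $f\in C^\infty(\p M)$, let $v_f(\lambda)$ solve
\[
(P+\lambda^2)v=0\quad\text{in }M,\qquad v=f\quad\text{on }\p M.
\]
Define $S^\mu f\in E^\mu$ for real $f$ by
\begin{equation}\label{eq:S}
\langle S^\mu f,e\rangle_{L^2(M)}=-\int_{\p M}f\,\p_\nu e\,dS,\qquad e\in E^\mu,
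\end{equation}
and extend $S^\mu$ complex linearly.

We use elliptic unique continuation in its standard form. A solution of $(P+\lambda^2)v=0$ in a connected open set is zero if it vanishes on an open subset, or if it has zero Cauchy data on an open piece of the boundary.

\subsection{Preliminary results}

\begin{lemma}\label{lem:basic}
Let $\Gamma\subset\p M$ be open and nonempty.
\begin{enumerate}
\item[(a)] The map $\lambda\mapsto v_f(\lambda)\in C^\infty(M)$ is even and meromorphic, and $v_f(\lambda)=\sum_\mu(\lambda^2+\mu)^{-1}S^\mu f$ in $L^2(M)$. As $\lambda^2\to-\mu$, we have $(\lambda^2+\mu)v_f(\lambda)\to S^\mu f$ in $C^\infty(M)$.
\item[(b)] The map $e\mapsto\p_\nu e|_\Gamma$ is injective on $E^\mu$, and $S^\mu$ maps $C_c^\infty(\Gamma;\R)$ onto $E^\mu$.
\item[(c)] If $f\ge0$ and $f\not\equiv0$, then $v_f(\lambda_*)>0$ in the interior of $M$.
\item[(d)] Let $\varphi,\chi\in C^\infty(\p M;\R)$ and $f_\lambda=e^{i\lambda\varphi}\chi$. As $\lambda\to+\infty$,
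\[
2\lambda\,\|v_{f_\lambda}(\lambda)\|_{L^2(M)}^2\to\int_{\p M}\frac{\chi^2}{(1+|d\varphi|_g^2)^{1/2}}\,dS.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The expansion in (a) is Green's formula. The rest of (a) follows from
\[
v_f(\lambda)=v_f(\lambda_*)+(\lambda_*^2-\lambda^2)(P+\lambda^2)^{-1}v_f(\lambda_*)
\]
and elliptic regularity. Injectivity in (b) is unique continuation, and surjectivity is the dual statement. Part (c) is the strong maximum principle, since $V+\lambda_*^2>0$.

For (d), use boundary normal coordinates $(r,y)$. Put
\[
\tilde v=\eta(r)f_\lambda(y)\exp\big(-\lambda r(1+|d\varphi(y)|_g^2)^{1/2}\big),
\]
where the cutoff $\eta$ equals $1$ near $r=0$. Then $|(P+\lambda^2)\tilde v|\le C(\lambda+\lambda^2r)e^{-\lambda r}$, which is $O(\lambda^{1/2})$ in $L^2$. Since $\|(P+\lambda^2)^{-1}\|=O(\lambda^{-2})$, we get $\|v_{f_\lambda}(\lambda)-\tilde v\|_{L^2}=O(\lambda^{-3/2})$. Integrating $|\tilde v|^2$ in $r$ gives the limit.
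\end{proof}

We quote the following consequence of the boundary control method; see \cite[Section~4.4]{KKL}.

\begin{proposition}[Boundary spectral data on a patch]\label{prop:BC}
Let $(M_j,g_j)$ be smooth compact connected Riemannian manifolds with boundary, let $V_j\in C^\infty(M_j;\R)$, and let $\Gamma$ be a nonempty open subset of both boundaries, on which the induced metrics agree. Suppose that the Dirichlet operators $-\Delta_{g_j}+V_j$ have the same eigenvalues, and have corresponding orthonormal eigenbases with the same normal derivatives on $\Gamma$. Then there is an isometry $\Phi:M_1\to M_2$ with $\Phi|_\Gamma=\mathrm{Id}$ and $V_1=V_2\circ\Phi$.
\end{proposition}

The next result moves the sources from $\Gi$ to a surface close to a given set. Its proof is the usual duality argument of Lax and Malgrange.

\begin{proposition}[The Runge approximation]\label{prop:runge}
Let $K\subset M$ be the closure of a nonempty open set. There are a smooth compact domain $M'$ with $K\subset M'\subset M$, a union $\Sigma$ of components of $\p M'$, an open set $Y\subset\Sigma$, and $r_1>0$ with the following properties.
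\begin{enumerate}
\item[(i)] The distance $r$ to $\Sigma$ in $M'$ and the nearest point $y\in\Sigma$ identify $\{r\le2r_1\}$ diffeomorphically with $[0,2r_1]\times\Sigma$. This collar does not meet $\p M'\setminus\Sigma$, and $K$ meets $\{r<r_1,\ y\in Y\}$.
\item[(ii)] Let $\lambda$ be regular. If $v\in C^\infty(M')$ solves $(P+\lambda^2)v=0$ and its boundary values are compactly supported in $Y$, then $v|_K$ lies in the $L^2(K)$-closure of $\{v_f(\lambda)|_K:f\in C_c^\infty(\Gi)\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $K$ meets $\Gi$, take $M'=M$, $\Sigma=\p M$, $Y=\Gi$ and $r_1$ small.

Otherwise, let $O$ be a component of $M^{\mathrm{int}}\setminus K$ that is adjacent to an open piece of $\Gi$. Since $M^{\mathrm{int}}$ is connected and meets $K$, there is a point $p\in\p O\cap M^{\mathrm{int}}$, and $p\in K$. Choose $r_1$ so small that every point within distance $r_1$ of $p$ is the center of a closed normal ball of radius $3r_1$ in $M^{\mathrm{int}}$. Choose $x_0\in O$ with $d(x_0,p)<r_1$, and an open ball $B$ about $x_0$, of radius less than $r_1$, with $\overline B\subset O$. Then (i) holds for $M'=M\setminus B$ and $\Sigma=Y=\p B$.

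For (ii), let $G\in L^2(M)$ vanish outside $K$, and suppose $\int Gv_f(\lambda)\,dV=0$ for all $f\in C_c^\infty(\Gi)$. By Green's formula, $Z=(P+\lambda^2)^{-1}G$ has zero Cauchy data on $\Gi$. Hence $Z=0$ in $O$. Now $Z$ vanishes near $\p B$, and both $Z$ and $v$ vanish on $\p M$. Therefore
\[
\int_KGv\,dV=\int_{M'}v\,(P+\lambda^2)Z\,dV=0,
\]
and the Hahn--Banach theorem gives (ii).
\end{proof}

\subsection{Products of solutions}

\begin{definition}
Let $F\in C^\infty(M)$ and $\theta\in\C$. The pair $(F,\theta)$ \emph{annihilates} $e\in E^\mu$ if
\begin{equation}\label{eq:ann}
\int_MF\,e\,v_f(\lambda)\,v_{f'}(\lambda')\,dV=0
\end{equation}
for all $f,f'\in C_c^\infty(\Gi)$ and all regular $\lambda,\lambda'$ with $\lambda+\lambda'+\theta+i\sqrt\mu=0$.
\end{definition}

With $F_1=F_2$ and $\theta_1=\theta_2$, the next proposition is a density result for products of three solutions. Its general form excludes any splitting of the eigenfunctions into two classes that do not interact.

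\begin{proposition}\label{prop:prod}
Let $F_1,F_2\in C^\infty(M)$ have the same nonempty support, and let $\theta_1,\theta_2\in\C$. Then every orthonormal basis of real eigenfunctions of $P$ contains an element that is annihilated by neither $(F_1,\theta_1)$ nor $(F_2,\theta_2)$.
\end{proposition}

\begin{proof}
Suppose not. Split the basis into two classes so that $(F_\ell,\theta_\ell)$ annihilates every element of class $\ell$. Let $\Pi_\ell$ be the orthogonal projection onto the closed span of class $\ell$. Then $\Pi_1+\Pi_2=I$, and both projections commute with functions of $P$.

Apply Proposition~\ref{prop:runge} to the common support $K$. Each set $\{F_\ell\ne0\}$ is open and dense in $K$. Hence there is a point $(r_0,y_0)$ with $0<r_0<r_1$ and $y_0\in Y$ at which $F_1F_2\ne0$. Fix $c_0\in(2r_0,2r_1)$.

In the collar write $dV=J\,dr\,dy$, where $dy$ is the volume element of $\Sigma$. Then $J(0,y)=1$ and $\Delta_gr=\p_r\log J$. For a function $\varphi$ of one variable and an amplitude $b(t,x)$,
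\begin{equation}\label{eq:transport}
\Box\big(\varphi(t\mp r)b\big)=2\varphi'(t\mp r)\,J^{-1/2}(\p_t\pm\p_r)(J^{1/2}b)+\varphi(t\mp r)\,\Box b.
\end{equation}

\emph{Step 1: passage to the time domain.}
We consider two kinds of solutions of $\Box u=0$ on $\R\times M'$. A \emph{forward wave} $u^+$ vanishes for $t\le0$ and has boundary values in $C_c^\infty((0,\infty)\times Y)$. A \emph{backward wave} $u^-$ vanishes for $t\ge2r_1$ and has boundary values in $C_c^\infty((0,2r_1)\times Y)$. By finite speed of propagation, $u^+u^-$ is supported in $\{r\le t\le2r_1-r\}$. We claim that
\begin{equation}\label{eq:time}
\int_\R\int_{K}e^{\theta_\ell t}F_\ell\,\big(e^{it\sqrt P}\Pi_\ell\psi\big)\,u^+u^-\,dV\,dt=0\qquad\text{for all }\psi\in L^2(M).
\end{equation}

The operators $e^{it\sqrt P}$ are bounded on $L^2(M)$, locally uniformly in $t$. So it suffices to take $\psi=e\in E^\mu$ in class $\ell$. Put $\theta=\theta_\ell+i\sqrt\mu$ and $\hat u(\lambda)=\int_\R e^{-\lambda t}u\,dt$. The waves $u^\pm$ are smooth, and their derivatives grow at most exponentially. For large $\gamma$, Laplace inversion therefore gives
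\[
\int_\R e^{\theta t}u^+u^-\,dt=\frac1{2\pi i}\int_{\operatorname{Re}\lambda=\gamma}\hat u^+(\lambda)\,\hat u^-(-\theta-\lambda)\,d\lambda,
\]
with absolute convergence, uniformly on $M'$. Both $\lambda$ and $\lambda'=-\theta-\lambda$ are regular. The functions $\hat u^+(\lambda)$ and $\hat u^-(\lambda')$ are solutions of the kind in Proposition~\ref{prop:runge}(ii), at frequencies $\lambda$ and $\lambda'$. Approximating them one at a time, we obtain from \eqref{eq:ann} that $\int_KF_\ell\,e\,\hat u^+(\lambda)\hat u^-(\lambda')\,dV=0$. This proves \eqref{eq:time}.

\emph{Step 2: choice of the forward wave.}
For a forward wave $u^+$, define the continuous function
\[
I_\ell(c,y)=\int_0^{c/2}e^{\theta_\ell(c-r)}F_\ell(r,y)\,u^+(c-r,r,y)\,dr,\qquad 0<c<2r_1,\ y\in Y.
\]
We claim that for each $\ell$ there is a forward wave with $I_\ell(c_0,y_0)\ne0$.

We use a progressing wave expansion, as in \cite[Chapter~VI]{CH}. Take $\chi_0\in C_c^\infty(Y)$ with $\chi_0(y_0)=1$. Set $A_0=J^{-1/2}\chi_0$, and define $A_p$ for $p\ge1$ by
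\[
2J^{-1/2}\p_r(J^{1/2}A_p)=-PA_{p-1},\qquad A_p|_{r=0}=0.
\]
Let $H_0=\delta$ and $H_p(t)=t_+^{p-1}/(p-1)!$ for $p\ge1$. By \eqref{eq:transport},
\[
\Box\sum_{p=0}^NH_p(t-r)A_p=H_N(t-r)\,PA_N\qquad\text{for }t<2r_1.
\]
We remove the right side by adding the forward solution of an inhomogeneous problem with zero boundary values. For large $N$ this correction is continuous, and it vanishes for $t<r$. Convolve in time with $\varphi\in C_c^\infty(0,\infty)$. The forward wave with boundary value $\varphi(t)\chi_0(y)$ is then
\[
u^+(t,x)=\varphi(t-r)A_0(x)+\int\varphi(t')\,W(t-t',x)\,dt',\qquad t\le c_0.
\]
Here $W$ is bounded for $t\le c_0$, vanishes for $t<r$, and does not depend on $\varphi$.

Suppose that $I_\ell(c_0,y_0)=0$ for all $\varphi$, and put $G(r)=e^{-\theta_\ell r}F_\ell(r,y_0)$. Writing the argument of $\varphi$ as $c_0-2\rho$, we find
\[
\tfrac12J(\rho,y_0)^{-1/2}G(\rho)+\int_0^\rho G(r)\,W(2\rho-r,r,y_0)\,dr=0
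\]
for almost every $\rho\in(0,c_0/2)$. By Gronwall's inequality, $G=0$ on this interval. This contradicts $G(r_0)\ne0$, and the claim follows.

\emph{Step 3: a high frequency limit.}
Let $\mathcal C=\{0<r<2r_1,\ y\in Y\}$. Choose $\chi\in C_c^\infty(\mathcal C)$ with $\chi(c_0,y_0)\ne0$, and put $\psi_\tau=e^{i\tau r}\chi$ for $\tau\ge1$. Since $|dr|=1$, we have $\|(P-\tau^2)\psi_\tau\|_{L^2}=O(\tau)$. Also $|\sqrt\mu+\tau|\ge\tau$ for all real $\mu$. Hence $\|(\sqrt P-\tau)\psi_\tau\|_{L^2}=O(1)$. It follows that the functions
\[
b_{\ell,\tau}(t)=e^{-i\tau r}\big(e^{it(\sqrt P-\tau)}\Pi_\ell\psi_\tau\big)\big|_{\mathcal C},\qquad 0\le t\le2r_1,
\]
are uniformly bounded and uniformly Lipschitz in $t$, with values in $L^2(\mathcal C)$. Along a subsequence they converge weakly, for every $t$, to Lipschitz maps $b_\ell(t)$. Moreover $b_1(0)+b_2(0)=\chi$.

The function $e^{i\tau(t+r)}b_{\ell,\tau}=e^{it\sqrt P}\Pi_\ell\psi_\tau$ solves $\Box u=0$. Apply \eqref{eq:transport}, divide by $\tau e^{i\tau(t+r)}$, and pass to the limit in distributions. This gives $(\p_t-\p_r)(J^{1/2}b_\ell)=0$. Thus, with $\beta_\ell=J^{1/2}b_\ell(0)$,
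\begin{equation}\label{eq:beta}
b_\ell(t,r,y)=J^{-1/2}\beta_\ell(t+r,y)\quad\text{for }t+r<2r_1,\qquad \beta_1+\beta_2=J^{1/2}\chi.
\end{equation}

Next let $\zeta\in C_c^\infty((0,2r_1)\times Y)$, and let $u^-_\tau$ be the backward wave with boundary value $e^{-i\tau t}\zeta(t,y)$. Then
\begin{equation}\label{eq:GO}
u^-_\tau=e^{-i\tau(t+r)}J^{-1/2}\zeta(t+r,y)+O(\tau^{-1})\quad\text{in }L^2((0,2r_1)\times M').
\end{equation}
Indeed, the remainder has zero boundary values and vanishes for $t\ge2r_1$. By \eqref{eq:transport}, its source is $e^{-i\tau(t+r)}$ times a fixed smooth function. One integration by parts in time in Duhamel's formula gives the bound.

Insert $\psi_\tau$ and $u^-_\tau$ in \eqref{eq:time}, with $u^+$ fixed, and let $\tau\to\infty$ along the subsequence. Using \eqref{eq:beta}, \eqref{eq:GO} and the variable $c=t+r$, we get
\[
\int_0^{2r_1}\int_Y\zeta(c,y)\,\beta_\ell(c,y)\,I_\ell(c,y)\,dy\,dc=0.
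\]
Since $\zeta$ is arbitrary, $\beta_\ell I_\ell=0$ almost everywhere. By Step 2, both $\beta_1$ and $\beta_2$ vanish almost everywhere near $(c_0,y_0)$. This contradicts \eqref{eq:beta}, because $\chi(c_0,y_0)\ne0$.
\end{proof}

\subsection{Well-posedness of the nonlinear equation}
The coefficients do not depend on time, so we may shift $(0,T)$ to $(-T,0)$ and extend all functions by zero to the past. Fix an integer $s>n+2$. Let $X$ be the space of $u\in\bigcap_{p=0}^sC^p((-\infty,0];H^{s-p}(M))$ such that
\[
\|u\|_X=\sup_{t\le0}e^{-\lambda_*t}\sum_{p=0}^s\|\p_t^pu(t)\|_{H^{s-p}}<\infty.
\]
Multiplication is continuous on $X$. For $F\in X$ define
\[
\cG F(t)=\int_{-\infty}^t\frac{\sin((t-t')\sqrt P)}{\sqrt P}\,F(t')\,dt'.
\]
The operator $\cG$ commutes with $\p_t$, and $\lambda_*$ exceeds the exponential growth rate of the Dirichlet wave group. The energy estimate for the time derivatives, together with elliptic regularity for $P\cG F=F-\p_t^2\cG F$, shows that $\cG$ is bounded on $X$. The energy estimate also shows that $\cG F$ is the only solution in $X$ of $\Box u=F$ with zero boundary values.

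Let $f$ be boundary data with $\|e^{-\lambda_*t}f\|_{C^{s+2}}<\infty$, and let $\tilde f$ be its extension to $M$ by a fixed cutoff in a collar. Then $\cL f=\tilde f-\cG\Box\tilde f$ is the solution in $X$ of $\Box u=0$ with boundary values $f$. The operator $\cL$ is bounded for this norm.

\begin{theorem}[Well-posedness for the nonlinear equation]\label{thm:wp}
For every $T>0$ there is $\delta>0$ with the following property. If $f\in C_c^\infty((0,\infty)\times\p M)$ and $\|f\|_{C^{s+2}}<\delta$, then \eqref{eq:main} has a unique small solution in $X$, after the shift of time. The solution depends smoothly on $f$.
\end{theorem}

\begin{proof}
The map $N(u)=a(\cdot,u)-Vu$ is smooth on $X$, with $N(0)=0$ and $DN(0)=0$. The problem is equivalent to
\begin{equation}\label{eq:fixed}
u+\cG N(u)=\cL f.
\end{equation}
Apply the inverse function theorem in the closed subspace of functions that vanish for $t\le-T$.
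\end{proof}

\section{The inverse problem}\label{sec:inverse}

We now assume \eqref{eq:data}. Objects that belong to $(M_j,g_j,a_j)$ carry the index $j$.

\subsection{Linearization}
Take $f=\epsilon_1f_1+\dots+\epsilon_kf_k$ in \eqref{eq:fixed}. At $\epsilon=0$ we have $\p_{\epsilon_l}u=\cL f_l$. For $k\ge2$,
\begin{equation}\label{eq:lin}
\p_{\epsilon_1}\cdots\p_{\epsilon_k}u\big|_{\epsilon=0}=-\cG\Big(q_k\prod_{l=1}^k\cL f_l+R_k\Big).
\end{equation}
Each term of $R_k$ is the product of one of $q_2,\dots,q_{k-1}$ with $\epsilon$-derivatives of $u$ of order less than $k$. By \eqref{eq:data}, all these derivatives have the same Neumann values on $\Go$ for $j=1,2$.

Let $\kappa$ be a smooth real density with compact support in $\Go$. Write $\kappa=\kappa_j\,dS_j$, and set $w_{j,\kappa}(\lambda)=v_{j,\kappa_j}(\lambda)$.

\begin{lemma}\label{lem:freq}
For $f\in C_c^\infty(\Gi)$ and $\lambda$ regular for both operators,
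\begin{equation}\label{eq:linear}
\p_\nu v_{1,f}(\lambda)=\p_\nu v_{2,f}(\lambda)\quad\text{on }\Go.
\end{equation}
Let $k\ge3$ and $Q_j\in C^\infty(M_j)$. Suppose that the Neumann values of $\cG_j(Q_j\prod_{l=1}^k\cL_jf_l)$ on $\Go$ are the same for $j=1,2$, for all $f_l\in C_c^\infty(\R\times\Gi)$. Then
\begin{equation}\label{eq:identity}
\int_{M_j}Q_j\,w_{j,\kappa}(\lambda_0)\prod_{l=1}^kv_{j,\phi_l}(\lambda_l)\,dV_j
\end{equation}
is the same for $j=1,2$. This holds for all $\kappa$, all $\phi_l\in C_c^\infty(\Gi)$, and all $\lambda_0,\dots,\lambda_k$ that are regular for both operators and have sum zero.
\end{lemma}

\begin{proof}
First let $\lambda_1,\dots,\lambda_k>\lambda_*$ be real, and let $\sigma$ be their sum. Take a smooth function $\eta$ with $\eta(t)=0$ for $t\le0$ and $\eta(t)=1$ for $t\ge1$. Use the sources $f_l=\eta(t+L)e^{\lambda_lt}\phi_l$, cut off for $t>0$. As $L\to\infty$, we have $\cL_jf_l\to e^{\lambda_lt}v_{j,\phi_l}(\lambda_l)$ in $X$. The first order data then give \eqref{eq:linear} for $\lambda>\lambda_*$. Furthermore,
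\[
\cG_j\Big(Q_j\prod_l\cL_jf_l\Big)\to e^{\sigma t}Z_j\ \text{ in }X,\qquad Z_j=(P_j+\sigma^2)^{-1}\Big(Q_j\prod_lv_{j,\phi_l}(\lambda_l)\Big).
\]
So $\p_\nu Z_1=\p_\nu Z_2$ on $\Go$. By Green's formula, \eqref{eq:identity} with $\lambda_0=-\sigma$ equals $-\int_{\Go}\p_\nu Z_j\,\kappa$. This proves the second assertion for these frequencies.

Both assertions extend by analytic continuation. Indeed, the excluded frequencies form a locally finite union of complex hyperplanes, whose complement is connected.
\end{proof}

\subsection{The DN map at the eigenvalues}

\begin{lemma}\label{lem:T}
For every $\mu$ there is an isomorphism $\cT:E_1^\mu\to E_2^\mu$ such that
\begin{gather}
\cT S_1^\mu f=S_2^\mu f\quad\text{for }f\in C_c^\infty(\Gi),\qquad
\p_\nu\cT e=\p_\nu e\quad\text{on }\Go\ \text{ for }e\in E_1^\mu,\label{eq:T1}\\
S_1^\mu\kappa_1=\cT^*S_2^\mu\kappa_2\quad\text{for every density }\kappa\text{ as above}.\label{eq:T2}
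\end{gather}
In particular, $P_1$ and $P_2$ have the same eigenvalues.
\end{lemma}

\begin{proof}
By \eqref{eq:linear} and Lemma~\ref{lem:basic}(a), we have $\p_\nu S_1^\mu f=\p_\nu S_2^\mu f$ on $\Go$. By Lemma~\ref{lem:basic}(b), the maps $S_1^\mu$ and $S_2^\mu$ on $C_c^\infty(\Gi;\R)$ are onto and have the same kernel. This defines $\cT$ and gives \eqref{eq:T1}. For $e\in E_1^\mu$, \eqref{eq:S} then gives
\[
\langle S_1^\mu\kappa_1,e\rangle=-\int_{\Go}\p_\nu e\,\kappa=-\int_{\Go}\p_\nu\cT e\,\kappa=\langle S_2^\mu\kappa_2,\cT e\rangle,
\]
which is \eqref{eq:T2}.
\end{proof}

Let $m\ge3$ be the least order at which one of $q_{1,m}$, $q_{2,m}$ is not identically zero. The conclusion of Theorem~\ref{thm:main} is symmetric in the two equations, so we may assume $q_{1,m}\not\equiv0$. Fix a nonzero $f_0\in C_c^\infty(\Gi)$ with $f_0\ge0$, and put $h_j=v_{j,f_0}(\lambda_*)$. By Lemma~\ref{lem:basic}(c), $h_j>0$ in the interior of $M_j$.

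The operator $A=\cT^*\cT$ is symmetric and positive on each $E_1^\mu$. The nonlinear data enter through the following lemma.

\begin{lemma}\label{lem:cross}
Let $e\in E_1^\mu$ and $e'\in E_1^{\mu'}$ satisfy $Ae=\alpha e$ and $Ae'=\alpha'e'$, with $\alpha\ne\alpha'$. Then $e'$ is annihilated by the pair
\[
\big(q_{1,m}\,h_1^{m-3}e,\ \ i\sqrt\mu+(m-3)\lambda_*\big).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:a} and the choice of $m$, the term $R_m$ in \eqref{eq:lin} is zero for both equations. Hence Lemma~\ref{lem:freq} applies with $k=m$ and $Q_j=q_{j,m}$.

Let $f,f'\in C_c^\infty(\Gi)$, and let $\lambda,\lambda'$ be regular with
\begin{equation}\label{eq:sum}
\lambda+\lambda'+i\sqrt\mu+i\sqrt{\mu'}+(m-3)\lambda_*=0.
\end{equation}
Put $\pi_j=q_{j,m}\,h_j^{m-3}\,v_{j,f}(\lambda)\,v_{j,f'}(\lambda')$. By Lemma~\ref{lem:basic}(b), we can choose $\phi_1$ and $\kappa$ with
\[
S_1^\mu\phi_1=e,\qquad S_2^{\mu'}\kappa_2=\cT e'.
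\]
Lemma~\ref{lem:T} then gives $S_2^\mu\phi_1=\cT e$ and $S_1^{\mu'}\kappa_1=Ae'=\alpha'e'$.

In \eqref{eq:identity} take $\phi_2=f$, $\phi_3=f'$, and
\[
\lambda_0=i\sqrt{\mu'}+\epsilon,\qquad\lambda_1=i\sqrt\mu+\epsilon,\qquad\lambda_2=\lambda-2\epsilon,\qquad\lambda_3=\lambda'.
\]
For $4\le l\le m$ take $\phi_l=f_0$ and $\lambda_l=\lambda_*$. These frequencies have sum zero, and they are regular for small $\epsilon\ne0$. Multiply by $(\lambda_0^2+\mu')(\lambda_1^2+\mu)$ and let $\epsilon\to0$. By Lemma~\ref{lem:basic}(a),
\[
\alpha'\int_{M_1}\pi_1\,e\,e'\,dV_1=\int_{M_2}\pi_2\,(\cT e)(\cT e')\,dV_2.
\]

Condition \eqref{eq:sum} is symmetric in $\mu$ and $\mu'$. We may therefore repeat the argument with $e'$ as the source factor and $e$ as the receiver factor, keeping the same $\pi_j$. This gives
\[
\alpha\int_{M_1}\pi_1\,e\,e'\,dV_1=\int_{M_2}\pi_2\,(\cT e)(\cT e')\,dV_2.
\]
Subtracting, we obtain $\int_{M_1}\pi_1ee'\,dV_1=0$, as required.
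\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\subsubsection{The determination of the metric and the first order term}

\begin{proposition}\label{prop:metric}
There is an isometry $\Phi:(M_1,g_1)\to(M_2,g_2)$, equal to the identity on $\Gi\cup\Go$, with $V_1=V_2\circ\Phi$.
\end{proposition}

\begin{proof}
We first show that $A$ is the same scalar on all eigenspaces. Choose an orthonormal basis of $L^2(M_1)$ consisting of real eigenfunctions of $P_1$ that are also eigenvectors of $A$. Suppose that two of them, $e^{(1)}\in E_1^{\mu_1}$ and $e^{(2)}\in E_1^{\mu_2}$, have different $A$-eigenvalues. Put
\[
F_\ell=q_{1,m}\,h_1^{m-3}e^{(\ell)},\qquad\theta_\ell=i\sqrt{\mu_\ell}+(m-3)\lambda_*.
\]
The function $h_1$ is positive in the interior, and an eigenfunction does not vanish on any open set. So $F_1$ and $F_2$ both have the same support as $q_{1,m}$, which is nonempty.

The $A$-eigenvalue of any basis element differs from that of $e^{(1)}$ or from that of $e^{(2)}$. By Lemma~\ref{lem:cross}, every basis element is annihilated by $(F_1,\theta_1)$ or by $(F_2,\theta_2)$. This contradicts Proposition~\ref{prop:prod}. Hence $A=\alpha I$ for a single constant $\alpha>0$.

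Next we show that $\alpha=1$. By \eqref{eq:T1} and Lemma~\ref{lem:basic}(a),
\[
\|v_{2,f}(\lambda)\|^2_{L^2(M_2)}=\alpha\,\|v_{1,f}(\lambda)\|^2_{L^2(M_1)}
\]
for all complex $f\in C_c^\infty(\Gi)$ and all $\lambda>\lambda_*$. Apply Lemma~\ref{lem:basic}(d) with arbitrary $\varphi$ and $\chi$ supported in $\Gi$. This gives
\[
\frac{dS_2}{(1+|\xi|_{g_2}^2)^{1/2}}=\frac{\alpha\,dS_1}{(1+|\xi|_{g_1}^2)^{1/2}}\qquad\text{for all }\xi\in T^*\Gi.
\]
Taking $\xi=0$ gives $dS_2=\alpha\,dS_1$. It follows that $|\xi|_{g_1}=|\xi|_{g_2}$ for all $\xi$. So the induced metrics agree on $\Gi$, and therefore $dS_1=dS_2$ there and $\alpha=1$.

Thus $\cT$ is orthogonal on every eigenspace. For $e\in E_1^\mu$ and real $f\in C_c^\infty(\Gi)$ we have $\langle S_2^\mu f,\cT e\rangle=\langle S_1^\mu f,e\rangle$. By \eqref{eq:S}, this means that $\p_\nu\cT e=\p_\nu e$ on $\Gi$. Proposition~\ref{prop:BC} now gives an isometry $\Phi$ that is the identity on $\Gi$ and satisfies $V_1=V_2\circ\Phi$.

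It remains to consider $y\in\Go$. By Lemma~\ref{lem:basic}(b), we have $(\cT e)\circ\Phi=e$. Together with \eqref{eq:T1}, this gives $\p_\nu\tilde e(\Phi(y))=\p_\nu\tilde e(y)$ for every eigenfunction $\tilde e$ of $P_2$. Suppose $\Phi(y)\ne y$. By Borel's lemma there is $\phi\in C^\infty(M_2)$ that vanishes on $\p M_2$ and near $\Phi(y)$, has $\p_\nu\phi(y)\ne0$, and is such that $P_2\phi$ vanishes to infinite order on $\p M_2$. This function lies in the domain of every power of $P_2$, so its eigenfunction expansion converges in $C^\infty(M_2)$. Then $\p_\nu\phi(y)=\p_\nu\phi(\Phi(y))=0$, a contradiction.
\end{proof}

\subsubsection{The determination of the higher order terms}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Pull back the second equation by $\Phi$. Both equations now live on one manifold $M$ and have the same operator $P$. They still have the same data, because $\Phi$ fixes $\Gi\cup\Go$. Identity \eqref{eq:taylor} holds for $k=1$ by Proposition~\ref{prop:metric}, and for $k=2$ by \eqref{eq:a}.

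Let $k\ge3$, and assume \eqref{eq:taylor} at all lower orders. By \eqref{eq:lin}, the $\epsilon$-derivatives of the two solutions agree at all orders less than $k$. So the terms $R_k$ agree. Hence Lemma~\ref{lem:freq} applies with $Q_1=q_{1,k}-q_{2,k}$ and $Q_2=0$, and the integral \eqref{eq:identity} vanishes for $j=1$.

Take $\lambda_0=\lambda_*$ and a nonzero $\kappa\ge0$. For $4\le l\le k$ take $\phi_l=f_0$ and $\lambda_l=\lambda_*$. As in the proof of Lemma~\ref{lem:cross}, multiply by $\lambda_1^2+\mu$ and let $\lambda_1\to i\sqrt\mu$, adjusting $\lambda_2$ to keep the sum of the frequencies zero. By Lemma~\ref{lem:basic}(a) and (b), every eigenfunction of $P$ is annihilated by the pair
\[
F=(q_{1,k}-q_{2,k})\,w_{1,\kappa}(\lambda_*)\,h_1^{k-3},\qquad\theta=(k-2)\lambda_*.
\]
Proposition~\ref{prop:prod}, with both pairs equal to $(F,\theta)$, shows that $F=0$. Since $w_{1,\kappa}(\lambda_*)$ and $h_1$ are positive in the interior, we conclude that $q_{1,k}=q_{2,k}$. Induction on $k$ proves \eqref{eq:taylor}.
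\end{proof}

\end{document}
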